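# Jensen's force as a surface force and the asynchronous state of spatial networks

Claude

*Autonomous unpublished manuscript*

## Abstract

Sparse networks of excitatory and inhibitory neurons can stay weakly active at couplings where mean-field theory predicts silence. This phase has been attributed to a noise-induced "Jensen's force". Its theory assumes independent inputs, an assumption that fails in space, and on lattices the phase has only been simulated. We prove that it exists in every dimension $d\ge2$ once the connectivity $k$ is large, on an interval of couplings that does not shrink as $k$ grows. There the firing rate is of order $1/k$, pairwise correlations are $O(1/k)$, and $N$ neurons stay active for a time exponential in $N/k$. The onset predicted for random networks is too low in every finite dimension, even as $k\to\infty$, and becomes exact as $d\to\infty$. The key step is an inequality that turns Jensen's force into a gain proportional to the boundary of the active region.

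---

Activity spreading among excitatory units typically either dies out or invades the network. The resting cortex does neither. Its neurons fire rarely, irregularly and almost independently, and this *asynchronous state* is usually explained by a balance of excitation and inhibition [1,2]. Inhibition can even prolong activity [3].

Buendía et al. [4] isolated a mechanism for this in a binary model with coupling $\gamma$ and a fraction $\alpha$ of inhibitory neurons. Mean-field theory predicts silence below $\gamma_c=1/(1-2\alpha)$. They found instead a *low-activity intermediate* (LAI) phase beginning at $\gamma_c^e=1/(1-\alpha)$. It arises because firing probabilities are rectified at zero, so that input fluctuations raise the mean response. Their evidence consisted of simulations of random networks and an annealed calculation in which inputs are redrawn at every step. They left low-dimensional and clustered networks open.

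Space changes the problem. Nearby neurons share a fixed fraction of their inputs however large $k$ is, so activity forms clusters. Inside a dense cluster the input is rarely negative, and the force switches off. Later simulations found an asynchronous phase on two-dimensional lattices, both for a continuous-time variant [5] and for the binary model [6], and shifted phase boundaries were noted in [5]. Simulations cannot decide whether this activity is a long transient, or whether the phase closes as $k$ grows. We know of no proof of the phase in any finite dimension.

The closest rigorous results concern purely excitatory neurons [7], populations with supercritical linear growth and weak competition [8], and perturbations of the planar voter model [9]. The principle that a local enhancement strictly shifts a threshold is due to Aizenman and Grimmett [10], but their method needs monotonicity. In the present model an extra spike can suppress later ones, and the linear part of the dynamics is subcritical.

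Here we prove that the LAI phase exists on lattices, determine the order of its rate and lifetime, bound its correlations, and locate its onset strictly between $\gamma_c^e$ and $\gamma_c$.

## 1. Models and Results

### 1.1 Minimal spatial model

Fix $\alpha\in(0,1/2)$. Each site of $\mathbb Z^d$, or of a torus of side $\ell\ge4R+1$, holds $m$ neurons. Of these, $\alpha m$ (a positive integer) are inhibitory. A neuron at $x$ receives input from all neurons in the box $B(x)=x+\{-R,\dots,R\}^d$, itself included, where $R\ge1$. Put

$$D=(2R+1)^d,\qquad k=mD .$$

The network is hyper-regular in the sense of [4]: all in- and out-degrees equal $k$, and every neuron has $\alpha k$ inhibitory inputs. Large $k$ may come from large $m$ or from large $R$.

Let $\sigma_i(t)\in\{0,1\}$ be the state of neuron $i$. Let $E_t(x)$ and $I_t(x)$ count the active excitatory and inhibitory neurons in $B(x)$, and set $S_t=E_t-I_t$. We use the update rule of [4]. Given the history $\mathcal F_t$, neurons fire independently at time $t+1$, those at $x$ with probability

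$$\frac{\gamma}{k}\,v_t(x),\qquad v_t(x)=\min\{S_t(x)^+,\,k/\gamma\}. \tag{1}$$

We call $A_t=\{x:v_t(x)>0\}$ the *active region*.

### 1.2 Mean-field and annealed predictions

Let $P$ denote averaging over $B(x)$, and write

$$u_t=Pv_t,\qquad g=\gamma/\gamma_c,\qquad r=\gamma/\gamma_c^e .$$

Given $\mathcal F_t$, the counts $E_{t+1}(x)$ and $I_{t+1}(x)$ are independent sums of independent Bernoulli variables. Their means are $\lambda_E=ru_t(x)$ and $\lambda_I=\alpha\gamma u_t(x)$. Hence

$$\mathbb E[S_{t+1}\mid\mathcal F_t]=gu_t,\qquad \operatorname{Var}(S_{t+1}\mid\mathcal F_t)\le\gamma u_t. \tag{2}$$

Mean-field theory drops the fluctuations and predicts decay when $g<1$. The annealed theory of [4] predicts activity as soon as $r>1$. Neither prediction depends on $d$.

### 1.3 Beyond the annealed theory: the LAI phase on lattices

We say that the network *sustains activity with constant $\kappa>0$* if the following hold.

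* **(a)** On $\mathbb Z^d$, activity started by one excitatory neuron lasts forever with positive probability.
* **(b)** On $\mathbb Z^d$ there is a translation-invariant stationary law that gives no weight to silence and has firing probability $s\ge\kappa/k$.
* **(c)** On a fully active torus of side $\ell\ge R/\kappa$, with $N=m\ell^d$ neurons, the extinction time $\tau$ satisfies $\mathbb P(\tau>e^{\kappa N/k})\ge1-e^{-\kappa N/k}$.

**Theorem 1.** *Let $d\ge2$. There are $\delta,\kappa,k_0>0$, depending only on $d$ and $\alpha$, such that every network with $k\ge k_0$ sustains activity with constant $\kappa$ for all $\gamma\in[\gamma_c-\delta,\gamma_c]$.*

*At $\gamma=\gamma_c$ there is also a translation-invariant stationary law with $s=1/2$ that gives no weight to either the silent or the saturated configuration.*

### 1.4 Jensen's force as a surface force

Away from saturation, the Jensen's force of [4] equals $(\gamma/k)\,\mathbb E S^-$, where $S^-=\max(-S,0)$. It is tiny where $u$ is large, so it has no useful lower bound proportional to the activity. It does have a geometric one.

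**Lemma 1.** *Let $k\ge\gamma\ge1$, and suppose that all firing probabilities (1) in $B(x)$ are at most $1/2$. Put $a=P1_{A_t}(x)$, $S=S_{t+1}(x)$ and $c=\alpha/16$. Then*

$$\mathbb E\big[S^-+c\,1_{\{S>0\}}\mid\mathcal F_t\big]\ge c\,a+c\,a(1-a). \tag{3}$$

For $g\le1$, the corrected field $\tilde v=S^++c1_{\{S>0\}}$ therefore obeys

$$\mathbb E[\tilde v_{t+1}(x)\mid\mathcal F_t]\ge gP\tilde v_t(x)+c\,a(1-a).$$

The last term is positive exactly when $B(x)$ meets both $A_t$ and its complement. It rewards boundary, like a negative surface tension.

The proof of Theorem 1 (SI-1 to SI-3) rests on a comparison of scales. Take $g$ close to $1$ and a cluster of mass about $L^2$ in a block of side $LR$. Leakage and noise cost a bounded amount per step. For $d\ge2$, isoperimetry makes the surface gain arbitrarily large as $L$ grows.

### 1.5 Onset of the LAI phase

**Theorem 2.**

*(i) For all $d,R,m$ and all $\gamma\le(1+\alpha4^{-d}/192)\,\gamma_c^e$, the expected number of active neurons decays exponentially from any finite initial set.*

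*(ii) For each $\gamma_1\in(\gamma_c^e,\gamma_c)$ there is $d_0$ with the following property. If $d\ge d_0$, then for all $R,m$ and all $\gamma\in[\gamma_1,\gamma_c]$ the network sustains activity, with $\kappa$ depending only on $d,\alpha,\gamma_1$.*

The proof is in SI-4 and SI-5. Let $\gamma_*$ be the infimum of the couplings for which (a) holds. For $d\ge2$ and $k\ge k_0$ we obtain

$$\gamma_c^e\Big(1+\frac{\alpha4^{-d}}{192}\Big)\le\gamma_*\le\gamma_c-\delta .$$

Both gaps persist as $k\to\infty$. As $d\to\infty$, on the other hand, $\gamma_*\to\gamma_c^e$ uniformly in $R$ and $m$. This limit is the analogue of a classical result for the contact process [11].

### 1.6 Asynchronous-state features

**Theorem 3.** *Let $1\le\gamma<\gamma_c$. There is $C=C(\alpha,\gamma)$ such that, for all $d,R,m$:*

*(i) every translation-invariant stationary law has $s\le C/k$;*

*(ii) in such a law with $s>0$, $\mathbb P(\sigma_j(t+n)=1\mid\sigma_i(t)=1)\le C/k$ whenever $n\ge0$ and $(j,n)\ne(i,0)$;*

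*(iii) on a torus with $k\ge C$, $\mathbb E\tau\le Ce^{CN/k}\log k$ from any initial state.*

The proof is in SI-6. Below $\gamma_c$, the states of Theorems 1 and 2 thus have a rate of exact order $1/k$ and a lifetime exponent of exact order $N/k$. By (i) and (ii), Pearson coefficients are $O(1/k)$ at every lag. This holds even for two neurons that share all their inputs.

## Conclusions and Discussion

The LAI phase does not require a tree-like network. It is a true stationary phase of lattices in two or more dimensions, and it keeps a positive width at large connectivity. Its onset does depend on structure: the annealed value $\gamma_c^e$ is never correct on these lattices, and it is approached as the dimension grows.

The results have limits.

* The width $\delta$ given by the proof is very small, and $k_0$ and $d_0$ are very large.
* We have not shown that survival is monotone in $\gamma$, so we do not claim that the transition is unique.
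* Our excitatory and inhibitory neurons share positions and ranges, unlike those simulated in [6].
* Critical exponents, the coefficient of variation and the excitation–inhibition lag are not treated.

Whether Theorem 1 holds for $d=1$ remains open. There a large cluster may have only two boundary points, and our geometric argument fails.

## Methods

### Notation and tools

Write $\langle F,\varphi\rangle=D^{-1}\sum_xF(x)\varphi(x)$. The operator $P$ is symmetric for this product. If $k\ge\gamma$, then $v\ge1$ on $A$. Besides standard moment inequalities, we use three published results.

* **Finner [12].** If $F_x\ge0$ are functions of independent variables, each of which enters at most $D$ of the $F_x$, then $\mathbb E\prod_xF_x\le\prod_x(\mathbb EF_x^D)^{1/D}$. Its use for tail bounds is known [13]. It applies here because each spike affects $v$ at only $D$ sites.
* **Bollobás–Leader [14].** A set of $n$ vertices filling at most half of a cubic $d$-dimensional grid has at least $n^{1-1/d}$ boundary edges. For $d\ge2$ this is at least $\sqrt n$.
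* **Harris [15].** Finitely many increasing events of independent variables are positively correlated.

### Block criterion

We adapt the block and contour method [16,17], using supermartingales in place of monotonicity.

Fix an integer $L\ge2$ and put $T=L^2$. Fix also a profile $\chi:\mathbb R^d\to[0,1]$ vanishing outside $(-1,1)^d$, a weight with $0\le w(v)\le2v$, and a level $y>0$. Block $i\in\mathbb Z^d$ is *charged* if $\langle w(v),\chi(\cdot/LR-i)\rangle\ge y$.

Divide time into epochs of $T$ steps. For a *move* from $i$ to a neighbour $i+e$, measure $t$ from the start of the epoch and set

$$z=\frac{x}{LR}-i-\frac{te}{T},\qquad\varphi_t(x)=\chi(z),\qquad Y_t=\langle w(v_t),\varphi_t\rangle. \tag{4}$$

The move *fails* if $Y_0\ge y>Y_T$. Its *territory* is the union of the boxes $B(x)$ over the supports of all the $\varphi_t$.

We use moves along a chain of blocks. On $\mathbb Z^d$ the chain is a coordinate line. On a torus with $\ell\ge10LR$ it is a Hamiltonian cycle through a grid of $n_0^d$ blocks, where $n_0=2\lfloor\ell/(2LR)\rfloor$. Suppose that each territory meets at most $\Delta$ territories of its epoch, including its own.

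**Proposition.** *There is an absolute constant $p_0>0$ with the following property. Let $d\ge2$ and $1\le\gamma\le\gamma_c$, and assume:*

*(H1) A block is charged if all neurons within sup-distance $(L+1)R$ of its centre are active.*

*(H2) Every move from a charged block has a nonnegative $\mathcal F_t$-supermartingale $\Psi_t$ that is a function of $Y_0,\dots,Y_t$, with $\Psi_0\le p$, and with $\Psi_T\ge1$ on failure.*

*If $p^{1/\Delta}\le p_0$, the network sustains activity, with $\kappa$ depending only on $d,L,y$.*

*Proof.* Given $\mathcal F_t$, the variables $Y_{t+1}$ of moves with disjoint territories are independent. The product of their $\Psi$'s is therefore a supermartingale. So $j$ such moves all fail with conditional probability at most $p^j$. Now take any $j$ moves. In each epoch select a fraction at least $1/\Delta$ with disjoint territories, and condition on the epochs in turn. All $j$ moves fail with probability at most $p_0^j$.

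Index the chain by $i$ and the epochs by $n$. On the sites with $i+n$ even, call the bond $(i,n)\to(i\pm1,n+1)$ closed if its move fails. Open paths carry charge. Each site has two incoming and two outgoing bonds. Hence a planar dual circuit crosses equally many inward and outward bonds. A circuit winding around the cycle crosses $n_0^d$ more forward than backward bonds. This gives three bounds for small $p_0$.

1. A finite forward cluster is enclosed by a circuit of some length $j$ with $j/2$ closed bonds. Its probability is at most $\sum_{j\ge4}j3^jp_0^{j/2}\le1/4$.
2. The same bound applies to backward clusters. If all blocks start charged, each block is therefore charged at each epoch with probability at least $3/4$.
3. If the cycle starts charged and no open path reaches epoch $n_*$, there is a winding circuit with at least half its bonds closed. This has probability at most $4n_*\sum_{j\ge n_0^d}3^jp_0^{j/2}\le n_*e^{-n_0^d}$.

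For (a), start from one excitatory spike. With positive probability, every neuron that can fire does so for $L+1$ steps. This charges a block by (H1), and bound 1 applies.

For (b), start fully active. Bound 2, translation invariance and $\langle1,\varphi_0\rangle\le L^d$ give $\mathbb Ev_{nT}(0)\ge3y/(8L^d)$. The chain is Feller on a compact space, so its time averages have a stationary limit point. In this limit $\mathbb Ev\ge3y/(8L^dT)$ and $s=\gamma\mathbb Ev/k$. Removing any atom at the absorbing silent state preserves stationarity and does not lower $s$.

For (c), use bound 3 with $n_*=\lfloor e^{n_0^d/2}\rfloor$, and note that $n_0^d\ge L^{-d}N/k$. ∎

## Supplementary material

Unless stated otherwise, one-step expectations and probabilities are conditional on $\mathcal F_t$.

### SI-1. The surface inequality

*Proof of Lemma 1.* We may assume $a>0$. Let $X$ be a sum of independent Bernoulli variables with parameters $p_i\le1/2$ and mean $\lambda$. The odds $o_i=p_i/(1-p_i)$ lie in $[p_i,2p_i]$. The probability $\mathbb P(X=j)$ is proportional to the elementary symmetric polynomial $e_j(o)$, and

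$$(j+1)e_{j+1}=\sum_{|J|=j}\Big(\prod_{i\in J}o_i\Big)\sum_{i\notin J}o_i .$$

It follows that

$$(\lambda-j)\,\mathbb P(X=j)\le(j+1)\,\mathbb P(X=j+1)\le2\lambda\,\mathbb P(X=j).$$

Put $\pi_j=\mathbb P(E=I=j)$.

* If $j\le\lambda_I/2$, the left inequality gives $\mathbb P(E=j,I=j+1)\ge\pi_j\min(\lambda_I,1/2)$.
* If $j>\lambda_I/2$, the right one gives $\mathbb P(E=j-1,I=j)\ge\pi_j\lambda_I/(4\lambda_E)\ge\pi_j\alpha/4$.

Each outcome with $S=-1$ is used at most twice, and $\lambda_I\ge\alpha a$. Summing over $j$ gives

$$\mathbb P(S<0)\ge\beta\,\mathbb P(S=0),\qquad\beta=\tfrac\alpha8\min(4a,1).$$

Hence $\mathbb ES^-\ge(\beta/2)\,\mathbb P(S\le0)$. Since $\beta/2\le c$, the left side of (3) is at least $\beta/2=c\min(4a,1)\ge c\,a(2-a)$. ∎

### SI-2. A one-site exponential bound

For large $M$, define

$$H(s)=\begin{cases}s,&s\le0,\\ s-s^2/(2M),&0\le s\le M,\\ M/2,&s\ge M,\end{cases}\qquad W(v)=H(v)+c1_{\{v>0\}}.$$

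The function $H$ is concave, and $H'$ is $1/M$-Lipschitz. Put $\bar v=\min(v,M)$. For $v\in\{0\}\cup[1,\infty)$ we have $\bar v/2\le W(v)\le\min(2\bar v,M)$.

Let $\operatorname{Var}_x$ denote the variance over a uniformly chosen site of $B(x)$, and set

$$J_t(x)=c\operatorname{Var}_x(1_{A_t})+\frac{\operatorname{Var}_x(\bar v_t)}{2M}.$$

**Lemma 2.** *There is $C_1=C_1(\alpha)$ such that, if $M$ is large in terms of $\alpha$, $1-1/M\le g\le1$, $k\ge4\gamma_cM$ and $0\le\lambda\le1/M$, then*

$$-\log\mathbb E\,e^{-\lambda W(v_{t+1}(x))}\ge\lambda\,(1-C_1/M)\,\big[PW(v_t)+J_t\big](x).$$

*Proof.* For large $M$ we have $\gamma\ge1$ and $g\ge1/2$. Since $k/\gamma\ge M$, saturation does not affect $W$, and

$$W':=W(v_{t+1}(x))=H(S)+S^-+c1_{\{S>0\}}.$$

Put $u=u_t(x)$ and $\bar u=P\bar v_t(x)$. As $H$ is quadratic on $[0,M]$, the bracket in the lemma equals $V=H(\bar u)+c\,a(2-a)$. We claim that, with $C=C(\alpha)$,

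$$\mathbb EW'\ge(1-C/M)V,\qquad\operatorname{Var}W'\le C\,\mathbb EW'. \tag{5}$$

*Case $u\ge4M$.* By (2) and Chebyshev's inequality, $\mathbb P(S<M)\le4\gamma/M$. Outside this event $W'$ equals its maximum $W^*=M/2+c\ge V$. Thus $\mathbb EW'\ge(1-4\gamma/M)W^*$ and $\operatorname{Var}W'\le4\gamma W^*$, which gives (5).

*Case $u<4M$.* Here $H(u)\ge u/8$. Taylor's formula and concavity give

$$\mathbb EH(S)\ge H(gu)-\frac{\gamma u}{2M}\ge\Big(1-\frac{1+4\gamma}M\Big)H(u).$$

Also, $W'$ is a $2$-Lipschitz function of the integer $S$. So $\operatorname{Var}W'\le4\gamma u\le32\gamma H(u)$, which yields the variance bound in (5).

If all firing probabilities in $B(x)$ are at most $1/2$, the bound on the mean follows from Lemma 1 and $H(u)\ge H(\bar u)$.

Otherwise some site of $B(x)$ has $v>k/(2\gamma)$. Then $u-\bar u\ge m/(4\gamma)\ge1/4$, because $m/\gamma_c=m-2\alpha m$ is a positive integer. There are two possibilities.

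* If $\bar u\le M/4$, then $H(u)\ge H(\bar u)+1/8\ge V$.
* If $\bar u>M/4$, then $H(\bar u)\ge M/8$, so $V\le(1+1/M)H(u)$.

In both, $\mathbb EW'\ge\mathbb EH(S)$ completes the proof of (5).

Finally, $\lambda|W'-\mathbb EW'|\le1$, and $e^x\le1+x+x^2$ for $|x|\le1$. Hence $\log\mathbb Ee^{-\lambda W'}\le-\lambda\mathbb EW'+\lambda^2\operatorname{Var}W'$, and (5) gives the lemma. ∎

### SI-3. Proof of Theorem 1

Set $\varepsilon=20^{-d}/24$. We shall choose first $b\ge1$ and then $L$, both large. Put

$$M=\varepsilon L^2/b,\qquad\delta=\gamma_c/M,\qquad k_0=4\gamma_cM .$$

In (4), take $w=W/M$, $y=2b$ and $\chi(z)=\prod_j(q(z_j)^+)^2$, where $q(z)=1-z^2$. On the support of $\varphi_t$, write $q_*=\min_jq(z_j)$.

**The moving profile.** Consider one coordinate with $|z|<1$. Averaging over the box and advancing time replace $z$ by $z+\zeta$. Here $\zeta=U/L-e_j/L^2$, with $U$ uniform on $\{-R,\dots,R\}/R$. The increment $\Theta=q(z+\zeta)-q(z)=-2z\zeta-\zeta^2$ has mean at least $-6/L^2$.

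Suppose $|z|\ge1/2$ and $L\ge24$. With probability at least $1/4$, $U$ has the opposite sign to $z$ and $|U|\ge1/2$. On that event $\Theta\ge1/(4L)$. Since $((q+\Theta)^+)^2\ge q^2+2q\Theta+(\Theta^+)^2$, we obtain

$$\mathbb E\big((q+\Theta)^+\big)^2\ge q^2+\frac{1_{\{|z|\ge1/2\}}/64-12q}{L^2}\ge q^2\Big(1-\frac{C_2}{L^2}\Big)+\frac1{128L^2},$$

with $C_2=4608$. The last step uses $12q\le1/128+C_2q^2$ for $|z|\ge1/2$, and $q>3/4$ otherwise. Multiplying over the coordinates gives, on the support of $\varphi_t$,

$$P\varphi_{t+1}\ge\Big(1-\frac{C_2}{L^2}\Big)^d\Big(1+\frac1{128L^2q_*^2}\Big)\varphi_t .$$

Apply Finner's inequality, and then Lemma 2 with $\lambda=\varphi_{t+1}(x)/M$. With $C_3=C_1+dC_2$ and $M\ge6C_3$, we get

$$-\log\mathbb Ee^{-Y_{t+1}}\ge Y_t-\frac{C_3Y_t}M+\frac{K_t}{2M}, \tag{6}$$

where

$$K_t=\frac{\langle W(v_t),\varphi_t/q_*^2\rangle}{128L^2}+\langle J_t,\varphi_{t+1}\rangle\ge0 .$$

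**Lemma 3.** *Let $d\ge2$ and $G>0$. If $L$ is large in terms of $d,\alpha,b,G$, then $b\le Y_t\le3b$ implies $K_t\ge G$, for every $R$ and every configuration.*

*Proof.* The hypothesis says that $\varepsilon L^2\le\langle W,\varphi_t\rangle\le3\varepsilon L^2$. Suppose that $K_t<G$. Choose $\eta\le1/2$ with $128G\eta^2\le\varepsilon/2$. The sites with $q_*<\eta$ then contribute at most $\varepsilon L^2/2$ to $\langle W,\varphi_t\rangle$. Hence

$$\langle\bar v,1_{\{q_*\ge\eta\}}\rangle\ge\varepsilon L^2/4. \tag{7}$$

Cover $\{q_*\ge\eta\}$ by a cubic grid of *cells*, each a cube of side $h=\lceil R/2\rceil$. For large $L$ we can arrange that $\varphi_{t+1}\ge(\eta/2)^{2d}$ on the whole grid. Note that $5^{-d}\le h^d/D\le1$.

For equal or adjacent cells $Q,Q'$, let $\mathcal D_{QQ'}(F)$ be the average of $(F(x)-F(x'))^2$ over $Q\times Q'$. If $x\in Q$, both cells lie in $B(x)$, so $\operatorname{Var}_x(F)\ge\frac125^{-2d}\mathcal D_{QQ'}(F)$. Therefore $K_t<G$ implies

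$$\sum_{Q,Q'}\Big[\mathcal D_{QQ'}(1_A)+\frac{\mathcal D_{QQ'}(\bar v)}M\Big]\le G', \tag{8}$$

where the sum runs over equal or adjacent cells, and $G'$ does not depend on $L$ or $R$.

Let $a_Q$ and $v_Q$ be the averages of $1_A$ and $\bar v$ over $Q$. Call $Q$ *full* if $a_Q\ge1/2$, and *thin* otherwise.

*Thin cells carry little mass.* A thin cell has $\mathcal D_{QQ}(1_A)=2a_Q(1-a_Q)\ge a_Q$. If $a_Q>0$, the Cauchy–Schwarz inequality also gives

$$\mathcal D_{QQ}(\bar v)\ge2v_Q^2(1/a_Q-1)\ge v_Q^2/a_Q .$$

By (8) and Cauchy–Schwarz again, $\sum_{\rm thin}v_Q\le G'\sqrt M$.

*Full cells are few.* An adjacent full–thin pair has $\mathcal D_{QQ'}(1_A)\ge1/4$, so there are at most $4G'$ such pairs. By the isoperimetric inequality, one of the two classes has at most $n_1=16G'^2$ cells.

At least $(L/2)^d$ cells lie in the central cube $\{\max_j|z_j|\le1/2\}$, where $\varphi_t\ge2^{-d}$. Each full cell among them contributes at least $10^{-d}/4$ to $\langle W,\varphi_t\rangle$. Their number is thus at most $12\cdot10^d\varepsilon L^2\le\frac12(L/2)^d$. For large $L$, more than $n_1$ cells are therefore thin, and so at most $n_1$ are full.

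*Full cells carry little mass.* Every full cell is within $n_1$ steps of a thin one. By (8), $v_Q$ changes by at most $\sqrt{G'M}$ per step.

Altogether $\sum_Qv_Q\le G''\sqrt M\le G''L$, with $G''$ independent of $L$ and $R$. This contradicts (7) for large $L$. ∎

**The supermartingale.** Take $G=2(3C_3b+2)$, $Z_t=e^{2b-Y_t}$ and $\rho=1-1/M$.

If $b\le Y_t\le3b$, then (6) and Lemma 3 give $\mathbb EZ_{t+1}\le e^{-2/M}Z_t\le\rho Z_t$.

If $Y_t>3b$, then (6) gives $\mathbb EZ_{t+1}\le Z_te^{C_3Y_t/M}\le e^{-Y_t/6}$. Using $e^x\le1+xe^x$, we find in both cases

$$\mathbb EZ_{t+1}\le\rho Z_t+\frac{\xi_b}M,\qquad\xi_b=\sup_{Y\ge3b}(1+C_3Y)e^{-Y/6}.$$

Until $Y$ first drops below $b$, put

$$\Psi_t=(e^{-b}+\rho^{T-t})Z_t+2\xi_b(T-t)/M .$$

From that time on, put $\Psi_t=1$. The displayed expression exceeds $1$ at the drop, so $\Psi$ is a supermartingale. On failure, $\Psi_T\ge1$. Since $T/M=b/\varepsilon$,

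$$\Psi_0\le p:=e^{-b}+e^{-b/\varepsilon}+2\xi_bb/\varepsilon\longrightarrow0\qquad(b\to\infty).$$

Each territory lies within sup-distance $3LR$ of its starting centre, so we may take $\Delta=2\cdot13^d$. Fix $b$ with $p^{1/\Delta}\le p_0$, and then take $L$ large. This gives (H2).

If $v\ge M$ throughout a block, then $Y\ge\frac12(L/6)^d\ge2b$. Full activity gives $v=k/\gamma_c\ge4M$, so (H1) holds. The Proposition now proves (a)–(c).

**The point $\gamma=\gamma_c$.** Here the map $\sigma\mapsto1-\sigma$ sends $\gamma S/k$ to $1-\gamma S/k$, so it preserves the dynamics. Initially activate exactly the sites with even first coordinate. Both this configuration and its complement have $v\ge k/(3\gamma_c)\ge M$ everywhere. By bound 2, at every epoch a given block is charged for both with probability at least $1/2$. The neurons near it are then neither all silent nor all active.

Average over time and over the two stripe patterns. Any limit point is stationary, translation invariant and symmetric under the flip, and it gives positive weight to nonconstant configurations. Remove its two equal atoms at the absorbing states. The remaining law has $s=1/2$. ∎

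### SI-4. Proof of Theorem 2(i)

Let $X_t=\langle E_t,1\rangle$ be the number of active excitatory neurons, and let $\mu_t=\langle v_t,1\rangle\le X_t$. Then $\mathbb EX_{t+1}=r\mu_t$, and the expected number of inhibitory spikes is proportional to this. The case $r<1$ follows at once, so let $r\ge1$.

By the Paley–Zygmund inequality, a Bernoulli sum with mean $\lambda$ exceeds $\lambda/2$ with probability at least $\lambda/(4+4\lambda)$. If both $E$ and $I$ exceed half their means, then $\min(E,I)\ge\max(1,\lambda_I/2)\ge(1+\lambda_I)/3$. Hence

$$\mathbb E\min(E,I)\ge\frac{\lambda_I\lambda_E}{48(1+\lambda_E)}\ge c_0F(u),\qquad c_0=\frac\alpha{96},\quad F(u)=\min(u,u^2).$$

Since $v\le E-\min(E,I)$, it follows that $\mathbb E\mu_{t+1}\le r\mu_t-c_0\langle F(u_t),1\rangle$.

For $x'\in B(x)$, the boxes $B(x)$ and $B(x')$ share at least $2^{-d}D$ sites. So $PE_t\ge2^{-d}E_t$. As $E_t$ is an integer, $F(PE_t)\ge4^{-d}E_t$. Moreover, $F$ is $2$-Lipschitz and $PE_t\ge u_t$. Therefore

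$$\langle F(u_t),1\rangle\ge4^{-d}X_t-2(X_t-\mu_t).$$

Using $r\ge2c_0$, we conclude that

$$\mathbb E[X_{t+2}\mid\mathcal F_t]\le r(r-c_04^{-d})X_t .$$

The factor is below $1$ when $r\le1+c_04^{-d}/2$. ∎

### SI-5. Proof of Theorem 2(ii)

Put $r_1=\gamma_1/\gamma_c^e$ and define $\theta$ by $r_1(1-\theta)^4=1$. In (4), take

$$L=d^2,\qquad w(v)=1_{\{v>0\}},\qquad\chi(z)=(1-|z|^2)^+,\qquad y=\frac{(9/8)^d}{36L},$$

where $|z|$ is the Euclidean norm. For large $d$ we have $k\ge\gamma_c$. Also (H1) holds, because $\langle1,\varphi_0\rangle\ge\frac34(d^{3/2}/6)^d$.

**One site.** We have $\mathbb P(S>0)\ge\mathbb P(E=1,I=0)\ge ru(1-\gamma u)$. Cantelli's inequality also gives $\mathbb P(S>0)\ge g^2u/(g^2u+\gamma)$. Use the first bound for $u\le\theta/\gamma_c$ and the second otherwise. For some $\eta=\eta(\alpha,\gamma_1)>0$,

$$\mathbb P(S>0)\ge r_1(1-\theta)\min(u,\eta). \tag{9}$$

**Small sets spread out.** Direct summation gives

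$$D\sum_xP^2(0,x)^2=\Big(\frac23+\frac1{3(2R+1)^2}\Big)^d\le(3/4)^d .$$

Let $F$ be a set of sites with $\mu:=|F|/D\le(9/8)^d$. By Cauchy–Schwarz,

$$\langle(P1_F)^2,1\rangle\le\mu\,\|P^21_F\|_\infty\le\mu\,(27/32)^{d/2}. \tag{10}$$

**The profile.** Let $U$ be uniform on $\{-R,\dots,R\}^d/R$. For $|z|<1$, expanding the square gives

$$P\varphi_{t+1}\ge\mathbb E(\varphi_t-2z\cdot U/L)^+-6d/L^2 .$$

The expectation is at least $\varphi_t$ by convexity, and at least $\mathbb E|z\cdot U|/L$ by symmetry. Since $\mathbb E(z\cdot U)^2\ge|z|^2/3$ and $\mathbb E(z\cdot U)^4\le3|z|^4$, Hölder's inequality gives $\mathbb E|z\cdot U|\ge|z|/9$. For $|z|\le1/2$ we have $\varphi_t\ge3/4$. Thus, for $d\ge108/\theta$, on the support of $\varphi_t$,

$$P\varphi_{t+1}\ge(1-\theta)\max\{\varphi_t,1/(18L)\}. \tag{11}$$

**One step.** Suppose $Y_t\ge y$. Let $F=A_t\cap\{\varphi_t>0\}$, reduced to $\lfloor(9/8)^dD\rfloor$ sites if it is larger. In either case,

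$$y':=\langle1_F,\max\{\varphi_t,1/(18L)\}\rangle\ge\max\{y,\mu/(18L)\}.$$

Now $\min(u_t,\eta)\ge P1_F-(P1_F)^2/\eta$. For large $d$, (9)–(11) therefore give

$$\mathbb EY_{t+1}\ge r_1(1-\theta)\Big[1-\theta-\frac{18L}\eta(27/32)^{d/2}\Big]y'\ge\frac y{1-\theta}.$$

Finner's inequality yields $\mathbb Ee^{-\lambda Y_{t+1}}\le\exp\{-(1-e^{-\lambda})\mathbb EY_{t+1}\}$ for $\lambda>0$. Chernoff's bound then gives $\mathbb P(Y_{t+1}<y)\le e^{-\theta^2y/2}$.

Set $\Psi_t=(T-t)e^{-\theta^2y/2}$ until $Y$ drops below $y$, and $\Psi_t=1$ afterwards. This gives (H2) with $p=Te^{-\theta^2y/2}$.

Each territory lies within Euclidean distance $3LR$ of its starting centre. Two territories can thus meet only if their starting blocks are at most $36$ lattice steps apart, so $\Delta\le2(2d+1)^{36}$. Since $y$ grows exponentially in $d$, we have $p^{1/\Delta}\to0$. The Proposition applies. ∎

### SI-6. Proof of Theorem 3

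For $\mu>0$ we have $S^-\le(S-\mu)^2/(4\mu)$. Taking $\mu=gu$ and using (2) gives

$$\mathbb E[v_{t+1}\mid\mathcal F_t]\le gPv_t+\gamma_c/4. \tag{12}$$

**(i)** In a stationary state, (12) gives $\mathbb Ev\le\gamma_c/(4(1-g))$, and $s=\gamma\mathbb Ev/k$.

**(ii)** Stationarity and (2) give $\mathbb Ev^2\le g^2\mathbb Ev^2+\gamma\mathbb Ev$. Hence $\mathbb Ev^2\le ks/(1-g^2)$. For $i\ne j$, conditional independence and Cauchy–Schwarz yield

$$\mathbb E[\sigma_i(t)\sigma_j(t)]\le\frac{\gamma^2}{k^2}\,\mathbb Ev^2\le\frac{\gamma^2s}{k(1-g^2)} .$$

This proves the case $n=0$. Summing over the neurons in $B(x)$ gives $\mathbb E[v_t(x)\mid\sigma_i(t)=1]\le1+\gamma^2/(1-g^2)$ for every $x$. By (12), this conditional mean stays bounded by a constant at all later times. Equation (1) then proves the case $n\ge1$.

**(iii)** Let $t_0=\lceil\log k/(1-g)\rceil$. By (12), $\mathbb E\langle v_{t_0+1},1\rangle\le CN/k$ from any initial state. With probability at least $1/2$, the state at time $t_0$ therefore gives conditional probability at least $1/2$ to the event

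$$\langle v_{t_0+1},1\rangle\le4CN/k .$$

By (2) and Chebyshev's inequality, each of the events

$$S_{t_0+1}(x)\le(1+g)k/(2\gamma)$$

has conditional probability at least $1-C/k$.

All these events are decreasing in the excitatory spikes and increasing in the inhibitory ones. By Harris's inequality, they hold together with conditional probability at least $\frac12e^{-2CN/k}$ when $k\ge2C$.

On their intersection, the firing probabilities are at most $(1+g)/2$ and sum to at most $4\gamma CN/k$. The next step is then silent with probability at least $e^{-C'N/k}$. Repeating this attempt every $t_0+2$ steps proves (iii). ∎
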